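# Causality and the Damping of Long Waves in One-dimensional Insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equilibrium correlations of an infinite classical chain with cubic anharmonicity at low temperature $T$. Perturbation theory predicts that a mode of wavenumber $q$ relaxes at a rate proportional to $T^{2/3}|q|$, while simulations find a slower decay for the longest waves. We prove that the perturbative law is an upper bound for the Hamiltonian dynamics, up to a logarithm and on average over any octave of wavenumbers. The bound reaches times far beyond the kinetic one and needs no ergodic hypothesis. It follows from a sum rule and from a light cone whose speed exceeds that of sound by only $(T\log(t/T))^{2/3}$. For $T^{2/3}\ll q\le T^{1/3}$ we prove a matching lower bound, again up to logarithms.

## 1 Introduction

Heat in an insulating chain is carried largely by long sound waves, so their lifetime is a basic quantity in the theory of low-dimensional transport. It is also hard to compute. Long waves are almost nondispersive, and even a weak cubic force couples them resonantly.

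Lepri [1] evaluated the memory function of the Fermi–Pasta–Ulam $\alpha$-model, with cubic coupling $g$, to lowest order. He obtained the relaxation rate
$$\gamma(q)=\tfrac{\sqrt3}{4}K^{2/3}|q|,\qquad K\propto g^2T. \tag{1}$$
His simulations agreed with (1) at moderate $q$ and showed a slower decay at smaller $q$, which he compared with the mode-coupling law $q^{5/3}$ [2]. Nonlinear fluctuating hydrodynamics now predicts $q^{3/2}$ asymptotically [3]; see [4] for a review. None of these laws is derived from the equations of motion with control of the error.

The rigorous results that survive the thermodynamic limit concern shorter times or integrable models. Energies of packets of modes [5] and Toda integrals [6] stay correlated up to times of order almost $1/T$; see the survey [7]. Ballistic scaling of correlations has been predicted and proved for the Toda lattice [8]. Propagation bounds for anharmonic crystals [9] do not identify a velocity close to that of sound. To our knowledge, the only bound on the damping that holds at all wavelengths is the elementary one, $T^{1/2}|q|$, given by the second frequency moment.

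Here we improve it to $T^{2/3}|q|$, up to a logarithm (Section 2). The reason is that correlations cannot outrun the light cone, while their centre moves exactly at the speed of sound. If the two speeds are close, the sound peak must be narrow. In Section 3 we show that the exponent $2/3$ is optimal.

Several ingredients have precedents. Causality restricts sound attenuation in relativistic hydrodynamics [10]. Absolute moments of correlations are familiar from the study of current fluctuations [11]. Exponential weights are known to turn dispersion into dissipation [12], and the diagonal Lax resolvent is a standard conserved density [13].

## 2 Correlation functions at low temperature

The stretches $r_x$ and momenta $p_x$, $x\in\mathbb Z$, obey
$$\dot r_x=p_{x+1}-p_x,\qquad \dot p_x=V'(r_x)-V'(r_{x-1}).$$
We assume
$$V\in C^4,\qquad V'(r)=r+gr^2+O(|r|^3),\qquad \tfrac12\le V''\le2 .$$
Brackets denote averages in the product measure with single-site weight $e^{-(p^2/2+V(r))/T}$. Since $V'$ is Lipschitz, the infinite dynamics exists and preserves this measure [14]. Throughout, $T$ is small and the constants $C$ depend only on $V$.

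The cubic potential of [1] is unbounded below and has to be modified at large $|r|$ to fit these assumptions. The modification is immaterial: on $N$ sites, a thermal trajectory reaches the modified region before time $t$ with probability at most $CN(1+t)e^{-1/CT}$.

Let $\bar r$ and $\chi$ be the mean and variance of $r_x$, and let $c=\sqrt{T/\chi}$. Laplace's method gives $\bar r=O(T)$ and $c=1+O(T)$. We merge momenta and stretches into one field $y_n$, located at $n/2$, with current $f_n$:
$$y_{2x}=\frac{p_x}{\sqrt T},\quad y_{2x+1}=-\frac{r_x-\bar r}{\sqrt\chi},\quad f_{2x}=c\,y_{2x},\quad f_{2x+1}=-\frac{V'(r_x)}{\sqrt T}.$$
The equations of motion and an integration by parts give
$$\dot y_n=f_{n-1}-f_{n+1},\qquad \langle y_ny_m\rangle=\delta_{nm},\qquad \langle f_ny_m\rangle=c\,\delta_{nm}. \tag{2}$$
Define
$$S(n,t)=\frac12\sum_{m=0,1}\langle y_{m+n}(t)\,y_m(0)\rangle,\qquad \mathcal G(q,t)=\sum_ne^{-iqn/2}S(n,t).$$
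The function $\mathcal G$ is the normalized autocorrelation of the right-moving sound mode, so $|\mathcal G|\le1$. For the harmonic chain it equals $e^{-i\omega_qt}$, with $\omega_q=2\sin(q/2)$.

We measure the decay of the envelope over an octave by
$$D(Q,t)=\frac1Q\int_Q^{2Q}\big(1-|\mathcal G(q,t)|\big)\,dq,\qquad \gamma(Q)=\sup_{t\ge1/T}\frac{D(Q,t)}{t}.$$
For a slow exponential decay, $\gamma(Q)$ is comparable to the mean decay rate in the octave.

**Theorem 1.** *For all $t\ge1$,*
$$I(t):=\int_{-\infty}^{\infty}\frac{1-\mathrm{Re}\,[e^{iqt}\mathcal G(q,t)]}{q^2}\,dq\le C\,[\log(t/T)]^{2/3}\big(T^{2/3}t+t^{1/3}\big). \tag{3}$$
*Consequently, for all $0<Q\le1$,*
$$\gamma(Q)\le C\,T^{2/3}Q\,[\log(1/TQ)]^{2/3}. \tag{4}$$

**Theorem 2.** *Let $g\ne0$, $0<Q\le T^{1/3}$ and $\ell=\log(1/TQ)$. Suppose that either*

*(i) $Q\ge T^{2/3}\ell^2$, or*

*(ii) $V'(r)=(e^{2gr}-1)/2g$ near $r=0$, and $\ell\le T^{-1/4}$.*

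*Then $\gamma(Q)\ge C^{-1}T^{2/3}Q\,\ell^{-7/3}$.*

Thus the scaling (1) is correct, up to logarithms, in the window (i). At smaller wavenumbers the decay can be slower, but it cannot be faster except by a logarithm. The bound (4) improves on $T^{1/2}Q$ whenever $\log(1/Q)\ll T^{-1/4}$. This range includes lifetimes longer than any power of $1/T$. Case (ii) shows that the powers in (4) cannot be improved at those scales either, within our class of potentials.

### 2.1 A sum rule

Take an equilibrium configuration and resample the single variable $y_m$ independently. Denote the second trajectory by primes, and set $z_{2x}=p_x-p_x'$ and $z_{2x+1}=r_x'-r_x$. Then
$$\dot z_n=(kz)_{n-1}-(kz)_{n+1},\qquad k_{2x}=1,\quad k_{2x+1}=\frac{V'(r_x)-V'(r_x')}{r_x-r_x'} . \tag{5}$$
The primed trajectory is independent of $y_m(0)$, so
$$\langle y_n(t)y_m(0)\rangle=\big\langle\,[y_n(t)-y_n'(t)]\,y_m(0)\big\rangle. \tag{6}$$
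Since $k\le2$, Gronwall's inequality for $\sum_ne^{|n-m|}|z_n|$ gives the crude bounds
$$|z_n(t)|\le e^{11|t|-|n-m|}|z_m(0)|,\qquad |S(n,t)|\le Ce^{11|t|-|n|}. \tag{7}$$
These justify the summations below.

By conservation of $\sum_ny_n$, we have $\sum_nS(n,t)=1$. Summation by parts, stationarity and translation invariance give
$$\frac{d}{dt}\sum_n\frac n2S(n,t)=\frac12\sum_{n=0,1}\sum_m\langle f_n(0)\,y_m(-t)\rangle=c ,$$
where the last step uses the conservation law and (2). The first moment is therefore exactly $ct$.

Now use $\int(1-\cos qa)\,q^{-2}dq=\pi|a|$. For every real $\sigma$,
$$\begin{aligned}\int\frac{1-\mathrm{Re}\,[e^{iq\sigma}\mathcal G(q,t)]}{q^2}\,dq&=\pi\sum_n\Big|\sigma-\frac n2\Big|\,S(n,t)\\&=\pi(\sigma-ct)+2\pi\sum_{n>2\sigma}\Big(\frac n2-\sigma\Big)S(n,t).\end{aligned} \tag{8}$$
The integrand on the left is nonnegative, although $S$ has no definite sign. It remains to find $\sigma$ close to $ct$ such that the last sum is small.

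### 2.2 The light cone

For $0<\lambda\le1$, let $\rho$ be the Fourier multiplier on sequences with symbol
$$\rho(\theta)=\big(\lambda^2+4\sin^2(\theta/2)\big)^{1/2}.$$
Regard a sequence $w$ as a multiplication operator on square-summable sequences, and set
$$\|w\|_\lambda=\|\rho^{-1/2}w\,\rho^{-1/2}\|,\qquad\text{so that}\quad\|w\|_\lambda\le\lambda^{-1}\sup_n|w_n|. \tag{9}$$
A thermal field has a much smaller norm than the last inequality suggests. The following lemma is proved in the Appendix.

**Lemma 1.** *Fix $B$ and let $\ell\ge\max(1,\log(1/\lambda))$. Work on $\mathbb Z$ or on a ring with at least $1/\lambda$ sites. Let $\xi$ have at most $e^{B\ell}$ nonzero entries. Suppose that each is a centred 1-Lipschitz function of one equilibrium variable $p_x$ or $r_x$, with distinct variables for distinct entries. Then, with probability at least $1-e^{-B\ell}$,*
$$\|\xi\|_\lambda\le C_B\sqrt{T\ell/\lambda}.$$

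**Lemma 2.** *There is a constant $A$ with the following property. Let $t\ge1$, $\ell=\log(t/T)$ and $AT\ell\le\lambda^3\le1$. With probability at least $1-Ce^{-10\ell}$, for all $n$,*
$$|z_n(t)|\le C\Big[\lambda^{-1/2}e^{-\lambda\,(n-m-2(1+\lambda^2)t)}+e^{-10\ell}\Big]|z_m(0)|. \tag{10}$$

In lattice units the speed of this front is $1+\lambda^2$, which can be taken as small as $1+(AT\ell)^{2/3}$.

*Proof.* First replace $k$ by 1 outside the window $|n-m|\le16t+10\ell$, which has fewer than $e^{2\ell}$ sites. The propagator of (5) has norm at most $e^{4t}$ on summable sequences. By Duhamel's formula and (7), the replacement changes $z_n(t)$ by at most $Ce^{-10\ell}|z_m(0)|$. We work from now on with the modified equation, and write $k=1+w$.

On the odd sites of the window,
$$w_{2x+1}=g(r_x-\bar r)+g(r_x'-\bar r)+O(T+r_x^2+r_x'^2). \tag{11}$$
Each trajectory is in equilibrium at each time. Lemma 1 therefore applies to the first two terms separately, and nothing needs to be known about their joint law.

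To cover all times in $[0,t]$, take a grid of spacing $e^{-15\ell}$. By Lemma 1, Gaussian tail bounds and a union bound, outside an event of probability $Ce^{-10\ell}$ the following hold at all grid times:

- both linear terms of (11) have norm at most $C\sqrt{T\ell/\lambda}$;
- $|r_x|,|r_x'|\le C\sqrt{T\ell}$ in the window.

By Markov's inequality, outside a further event of probability $Ce^{-10\ell}$, the time integral of $\sum_x(p_x^2+p_x'^2)$ over the window and its two boundary sites is at most $e^{13\ell}$. The stretches then vary by at most $2e^{-\ell}\le2T$ between grid times. Hence, at all times in $[0,t]$ and for $A$ large,
$$\|w\|_\lambda\le C\sqrt{T\ell/\lambda}+CT\ell/\lambda\le\lambda/3. \tag{12}$$

The weighted difference $Z_n=e^{\lambda(n-m)}z_n$ obeys $\dot Z=d\,(1+w)Z$, where $d$ is the multiplier with symbol $2\sinh(\lambda-i\theta)$. For $\lambda\le1$,
$$\mathrm{Re}\,d=2\sinh\lambda\cos\theta\le2\lambda+2\lambda^3-\lambda\rho^2,\qquad |d|\le3\rho .$$
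Therefore $\mathcal E=\|\rho^{-1/2}Z\|^2$ satisfies
$$\tfrac12\dot{\mathcal E}\le(2\lambda+2\lambda^3)\,\mathcal E-\big(\lambda-3\|w\|_\lambda\big)\|\rho^{1/2}Z\|^2 .$$
By (12) the last term can be dropped. Since $\mathcal E(0)\le z_m(0)^2/\lambda$ and $Z_n^2\le\sqrt5\,\mathcal E$, we obtain (10). ∎

### 2.3 Long wavelengths

*Proof of Theorem 1.* Let $\ell=\log(t/T)$ and $\lambda^3=A\ell\max(T,1/t)$, and suppose first that $\lambda\le1$.

Insert (10) into (6). On the exceptional event use Hölder's inequality, together with the fact that $y_n(t)$ and $y_n'(t)$ have bounded fourth moments by stationarity. This gives
$$|S(n,t)|\le C\lambda^{-1/2}e^{-\lambda(n-2(1+\lambda^2)t)}+Ce^{-5\ell}.$$
Choose $\sigma=(1+\lambda^2)t+\ell/\lambda$. Use this estimate for $n\le e^{2\ell}$ and (7) beyond. The last sum in (8) is then at most
$$C\big(\lambda^{-5/2}e^{-2\ell}+e^{-\ell}+1\big)\le C.$$
If instead $\lambda>1$, choose $\sigma=6t$; the same sum is bounded by (7) alone.

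In both cases the left side of (8), and also $|\sigma-t|$, are at most
$$C(\lambda^2t+\ell/\lambda)\le C\ell^{2/3}\big(T^{2/3}t+t^{1/3}\big).$$
For $|b|\le1$ and real $\alpha$,
$$1-\mathrm{Re}(e^{i\alpha}b)\le2(1-\cos\alpha)+2(1-\mathrm{Re}\,b).$$
Apply this with $\alpha=q(t-\sigma)$ and $b=e^{iq\sigma}\mathcal G$. Dividing by $q^2$ and integrating proves (3).

Finally, $D(Q,t)\le4Q\,I(t)$. For $1/T\le t\le1/TQ$ we have $t^{1/3}\le T^{2/3}t$ and $\ell\le2\log(1/TQ)$, so (3) bounds $D/t$ by the right side of (4). For larger $t$, simply $D/t\le TQ$. ∎

Estimate (3) also controls the propagation of wave packets. Let $h$ be a real Schwartz function whose Fourier transform is supported in $(-\pi,\pi)$. For $W\ge1$ put $h_W(x)=h(x/W)$ and
$$\Pi_t=\sum_nh_W(n/2-t)\,y_n(t).$$
Poisson summation gives
$$\frac{\langle(\Pi_t-\Pi_0)^2\rangle}{\langle\Pi_0^2\rangle}=\frac{2\int|\hat h_W|^2\,\big(1-\mathrm{Re}[e^{iqt}\mathcal G]\big)\,dq}{\int|\hat h_W|^2\,dq}\le C_h\,\frac{I(t)}{W}.$$
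A thermal packet of width $W$ thus travels undistorted as long as $\ell^{2/3}(T^{2/3}t+t^{1/3})\ll W$. The term $t^{1/3}$ is the dispersion already present in the harmonic chain.

## 3 Comparison with the Toda lattice

We now prove Theorem 2. We construct two almost conserved modes that both overlap with the sound mode but have different mean frequencies. The sound line then cannot be too sharp.

Work on a ring of $N=\lceil e^{4\ell}\rceil$ sites, where $\ell=\log(1/TQ)$. Let $q\in[Q,2Q]$ be a multiple of $2\pi/N$. The parameter $\lambda$ takes the two values
$$\lambda_1=(AT\ell)^{1/3},\qquad\lambda_2=2\lambda_1 ,$$
where $A$ is a new large constant; we write $\epsilon=A^{-1/2}$. As $T\to0$ we have $\lambda\to0$, $q/\lambda\to0$ and $N\lambda\to\infty$. In case (i) we also have $q\ge\lambda^2\ell$.

Write $(X,X')=\langle\bar XX'\rangle$ for observables, and $d/dt=-i\Omega$ with $\Omega$ self-adjoint. The sound mode
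$$Y=(2N)^{-1/2}\sum_ne^{-iqn/2}y_n$$
has a spectral probability measure $\nu$, and the ring correlation is $\mathcal G_N(q,t)=\int e^{-i\omega t}d\nu(\omega)$.

### 3.1 An almost conserved mode

Let $L$ be the periodic symmetric Jacobi matrix with diagonal $b_x=-2gp_x$ and off-diagonal entries $a_x=e^{gr_x}$. The deviation from the Toda force is
$$\zeta(r)=2gV'(r)-(e^{2gr}-1),\qquad\text{with}\quad\zeta'(r)=O(r^2)\ \text{near }0.$$
Let $P$ be antisymmetric with $P_{x,x+1}=a_x/2$, and let $\nabla\zeta$ be diagonal with entries $\zeta(r_x)-\zeta(r_{x-1})$. The equations of motion become
$$\dot L=-[P,L]-\nabla\zeta .$$

Set $E=2+\lambda^2$, $R=(E-L)^{-1}$ and $J_x=a_xR_{x,x+1}$. Wherever $R$ exists,
$$\dot R_{xx}=J_{x-1}-J_x-(R\,\nabla\zeta\,R)_{xx},\qquad J_{x-1}+J_x=(E-b_x)R_{xx}-1 .$$
Let $\mathsf e$ be multiplication by $e^{-iqx}$, and put
$$F=R\,\mathsf eR,\qquad\tau_0=\mathrm{tr}(\mathsf eR),\qquad\tau_1=\mathrm{tr}(\mathsf e\,bR),\qquad\tau_2=\mathrm{tr}(F\,\nabla\zeta).$$
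Eliminating $J$ by Fourier transformation gives the exact equation
$$\dot\tau_0=-i\tan(q/2)\,(E\tau_0-\tau_1)-\tau_2 . \tag{13}$$

**Typical configurations.** For $j=1,2,3$, let $\mathcal A_j$ be the set on which
$$\max_x(|p_x|,|r_x|)\le jC_1\sqrt{T\ell},$$
$$\|p\|_\lambda+\|r-\bar r\|_\lambda+\frac{\|\zeta-\bar\zeta\|_\lambda}{T\ell}\le jC_2\sqrt{T\ell/\lambda}.$$
Here $\bar\zeta$ is the mean of the function $\zeta$ continued as a constant on each side beyond $|r|=C_1\sqrt{T\ell}$. That function has Lipschitz constant $O(T\ell)$. For any fixed $B$, Lemma 1 therefore provides $C_1$ and $C_2$ such that $\mathcal A_1$ has probability at least $1-e^{-B\ell}$.

Let $\eta$ be a translation-invariant Lipschitz cutoff, equal to 1 on $\mathcal A_2$ and to 0 outside $\mathcal A_3$. On $\mathcal A_3$, the gradient of $\eta$ and all quantities below are bounded by fixed powers of $e^\ell$. We take $B$ so large that all terms supported outside $\mathcal A_1$, including those containing derivatives of $\eta$, are negligible. The constant $A$ is chosen afterwards.

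**Resolvent bounds.** Write $E-L=\rho^2-\mathcal W$ and $|u|_s=\|\rho^su\|$. On $\mathcal A_3$ we have $a_x-1=g(r_x-\bar r)+O(T\ell)$, and shifts commute with $\rho$. Hence
$$\|\rho^{-1/2}\mathcal W\rho^{-1/2}\|\le C\epsilon\lambda.$$
The Neumann series and the identity $R=\rho^{-2}+\rho^{-2}\mathcal WR$ then give
$$\|\rho R\rho-1\|\le C\epsilon,\qquad|Ru|_{3/2}\le2|u|_{-1/2}. \tag{14}$$
Since $q\le\lambda$, the operator $\mathsf e$ is bounded in each norm $|\cdot|_s$ with $|s|\le3/2$. It follows that
$$|Fu|_{3/2}+|F^*u|_{3/2}\le C\lambda^{-2}|u|_{-1/2}. \tag{15}$$
The unit vectors $\delta_x$ satisfy
$$|\delta_x|_{-1}^2\sim\frac1{2\lambda},\qquad|\delta_{x+1}-\delta_x|_{-3/2}^2\le|\delta_x|^2_{-1/2}\le C\ell .$$
Comparison with $\mathcal W=0$ now shows that, for $|x-x'|\le1$,
$$R_{xx'}=\frac{1+O(\epsilon)}{2\lambda},\qquad F_{xx'}=e^{-iqx}\,\frac{1+O(\epsilon)}{4\lambda^3}. \tag{16}$$

**Derivatives.** Let $\partial$ denote the derivative with respect to any one $p_x$ or $r_x$. The matrix $\partial L$ has at most two nonzero entries, and they are bounded. We claim that on $\mathcal A_3$
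$$|\partial\tau_0|\le C\lambda^{-3},\qquad|\partial\tau_1|\le C\lambda^{-1},\qquad|\partial\tau_2|\le C\lambda\ell . \tag{17}$$

The first bound follows from $\partial\tau_0=\mathrm{tr}(F\,\partial L)$.

For the second, $\partial\tau_1=\mathrm{tr}(\mathsf e\,\partial b\,R)+\mathrm{tr}(R\,\mathsf e\,bR\,\partial L)$, and $\|\rho^{-1}\mathsf e\,b\rho^{-1}\|\le C$.

For the third, differentiating $\zeta$ produces $\zeta'(r_x)(F_{xx}-F_{x+1,x+1})$. By (15), this is at most $CT\ell\cdot\lambda^{-2}\ell\le C\lambda\ell$. Differentiating the resolvents produces entries of $F\nabla\zeta R+R\nabla\zeta F$. With $\mathsf s$ the shift and $\zeta_0=\zeta-\bar\zeta$, we have $\nabla\zeta=(1-\mathsf s)\zeta_0+\mathsf s\,\zeta_0(1-\mathsf s^*)$. Thus
$$|u^*\nabla\zeta\,v|\le2\lambda^{-1}\|\zeta_0\|_\lambda\,|u|_{3/2}|v|_{3/2}\le C\lambda^3|u|_{3/2}|v|_{3/2}.$$
By (14) and (15), those entries are also at most $C\lambda\ell$. This proves (17). In case (ii), $\tau_2$ vanishes on $\mathcal A_3$.

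Because $V''\ge1/2$, the Gibbs measure satisfies the Poincaré inequality $\mathrm{Var}\,X\le2T\langle|\nabla X|^2\rangle$ [15]. Each $\eta\tau_j$ has mean zero by translation invariance. Define $X_\lambda=N^{-1/2}\eta\tau_0$. From (13), (17) and $E\tan(q/2)-q=O(q\lambda^2)$ we obtain
$$\|X_\lambda\|\le C\sqrt T\lambda^{-3},\qquad\|(\Omega-q)X_\lambda\|\le Cq\lambda^2\sqrt T\lambda^{-3}. \tag{18}$$
In case (i), the contribution of $\tau_2$ has been absorbed using $q\ge\lambda^2\ell$.

### 3.2 Overlap with the sound mode

The nonlinear part of the force is $\mathcal F(r)=V'(r)-c^2(r-\bar r)$. It is orthogonal to $1$ and to $r$, and it satisfies
$$\langle\mathcal Fr^2\rangle\sim2gT^2,\qquad\langle|\mathcal F|r^2\rangle\le CT^2.$$
By (2),
$$\Omega Y=\omega_q\,(cY+\mathcal F_q),\qquad\mathcal F_q=-(2NT)^{-1/2}\sum_xe^{-iq(x+1/2)}\mathcal F(r_x).$$
Translation invariance reduces the overlaps to single-site averages:
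$$(Y,X_\lambda)=2^{-1/2}\langle(y_0+e^{iq/2}y_1)\,\eta\tau_0\rangle,$$
$$(\mathcal F_q,X_\lambda)=-(2T)^{-1/2}e^{iq/2}\langle\mathcal F(r_0)\,\eta\tau_0\rangle .$$

Let $U=\partial L/\partial r_0$. Its two nonzero entries equal $ga_0$. By (16), on $\mathcal A_3$,
$$\frac{\partial\tau_0}{\partial p_0}=-\frac{g\,(1+O(\epsilon))}{2\lambda^3},\qquad\frac{\partial\tau_0}{\partial r_0}=\frac{g\,(1+O(\epsilon))}{2\lambda^3},$$
$$\frac{\partial^2\tau_0}{\partial r_0^2}=2\,\mathrm{tr}(FURU)+g\,\mathrm{tr}(FU)=\frac{g^2(1+O(\epsilon))}{\lambda^4}.$$

Changing one entry of a sequence by $\delta$ changes its norm $\|\cdot\|_\lambda$ by at most $C|\delta|\log(2/\lambda)$, which is much less than $|\delta|\lambda^{-1/2}$. So a configuration in $\mathcal A_1$ stays in $\mathcal A_2$ when $p_0$ or $r_0$ is varied over $[-C_1\sqrt{T\ell},C_1\sqrt{T\ell}]$.

Up to negligible terms, we may therefore condition on the other variables, set $\eta=1$, and apply Taylor's formula in $p_0$ or $r_0$ about zero. The constant term drops out of both overlaps, and the linear term drops out of the second. The result is
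$$(Y,X_\lambda)=-\frac{g\sqrt T}{\sqrt2\,\lambda^3}(1+O(\epsilon)),\qquad(\mathcal F_q,X_\lambda)=-\frac{g^3T^{3/2}}{\sqrt2\,\lambda^4}(1+O(\epsilon)). \tag{19}$$

By self-adjointness of $\Omega$,
$$m_\lambda:=\frac{(Y,\Omega X_\lambda)}{(Y,X_\lambda)}=\omega_q\Big[c+\frac{g^2T}{\lambda}(1+O(\epsilon))\Big].$$
We now fix $A$ so large that
$$|m_{\lambda_1}-m_{\lambda_2}|\ge\frac{g^2Tq}{4\lambda_1}. \tag{20}$$
Equations (18) and (19) also give
$$\|X_\lambda\|\le C|(Y,X_\lambda)|,\qquad\|(\Omega-m_\lambda)X_\lambda\|\le Cq\lambda^2|(Y,X_\lambda)|. \tag{21}$$

### 3.3 Broadening of the line

*Proof of Theorem 2.* Fix a real $\omega_0$ and $u>0$, and let $\mu=\nu(|\omega-\omega_0|>u)$. Splitting $Y$ with the corresponding spectral projection gives
$$|(Y,(\Omega-\omega_0)X_\lambda)|\le u\|X_\lambda\|+\sqrt\mu\,\|(\Omega-\omega_0)X_\lambda\| .$$
By (21), this implies
$$|m_\lambda-\omega_0|\le C\big[u+\sqrt\mu\,(q\lambda^2+|m_\lambda-\omega_0|)\big].$$
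Either $\mu$ exceeds a fixed constant, or the last term can be absorbed on the left. In the second case, using both values of $\lambda$ together with (20),
$$Tq/\lambda_1\le C\big(u+\sqrt\mu\,q\lambda_1^2\big).$$
Choose $u=TQ/(C_3\lambda_1)$ with $C_3$ large. In either case, for every $\omega_0$,
$$\nu(|\omega-\omega_0|>u)\ge C^{-1}(T/\lambda_1^3)^2\ge C^{-1}\ell^{-2}. \tag{22}$$

Set $t_*=4/u$. For small $T$ we have $1/T\le t_*\le e^\ell/2$. When $|\omega-\omega'|>u$, the average of $\cos(\omega-\omega')t$ over $t\in[t_*,2t_*]$ is at most $1/2$. Hence
$$\frac1{t_*}\int_{t_*}^{2t_*}\big(1-|\mathcal G_N(q,t)|^2\big)\,dt\ge\frac12\iint_{|\omega-\omega'|>u}d\nu\,d\nu'\ge C^{-1}\ell^{-2}. \tag{23}$$

It remains to return to the infinite chain. Give the ring and the chain the same initial data on $N$ consecutive sites. The argument leading to (7) shows that $\mathcal G_N-\mathcal G=O(e^{-N/C})$ for $t\le e^\ell$. Also by (7), $|\partial_q\mathcal G|\le Ct^2$ for $t\ge1$. Replacing a real $q\in[Q,2Q]$ by the nearest ring wavenumber in that interval therefore costs at most $Ce^{-2\ell}$.

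So (23) holds for $\mathcal G$ at every $q\in[Q,2Q]$. Since $1-|\mathcal G|^2\le2(1-|\mathcal G|)$, some $t\in[t_*,2t_*]$ has $D(Q,t)\ge C^{-1}\ell^{-2}$. Dividing by $t\le C\ell^{1/3}/(T^{2/3}Q)$ completes the proof. ∎

To summarize, the scaling $T^{2/3}|q|$ is attained in an explicit window of wavenumbers and limits the damping at all longer wavelengths, in both cases up to logarithms.

The results have three limitations. The upper bound concerns octave averages and does not exclude exceptional wavenumbers. The lower bound establishes a loss of coherence of order $\ell^{-2}$, not complete decay. Finally, we prove neither the asymptotic law $q^{3/2}$ nor the divergence of the thermal conductivity, which involves correlations of mode energies rather than amplitudes.

## Appendix: The norm of a thermal field

We prove Lemma 1.

**Localization.** Choose real functions $\beta_j$ with $\sum_j\beta_j^2=1$ and $\sum_j|\beta_j(n+1)-\beta_j(n)|^2\le C\lambda^2$. We take them supported in intervals $I_j$ of length at most $C/\lambda$, with bounded overlap.

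Since $\|\rho u\|^2=\lambda^2\|u\|^2+\sum_n|u_{n+1}-u_n|^2$, we have $\sum_j\beta_j\rho^2\beta_j\le C\rho^2$. The map $u\mapsto(\beta_ju)_j$ is an isometry, so
$$\Big(\sum_j\beta_j\rho\beta_j\Big)^2\le\sum_j\beta_j\rho^2\beta_j\le C\rho^2 .$$
Operator monotonicity of the square root gives $\sum_j\beta_j\rho\beta_j\le C\rho$.

Let $\xi^{(j)}$ be the restriction of $\xi$ to $I_j$. Then $u^*\xi v=\sum_j(\beta_ju)^*\xi^{(j)}(\beta_jv)$, and the Cauchy–Schwarz inequality yields
$$\|\xi\|_\lambda\le C\max_j\|\xi^{(j)}\|_\lambda .$$

**Mean.** The kernel $M$ of $\rho^{-1}$ satisfies
$$|M_{ab}|\le M_{00}\le C\ell,\qquad\sum_bM_{ab}^2\le C/\lambda.$$
The entries of $\xi$ are independent and centred, with second and fourth moments $O(T)$ and $O(T^2)$. Only paired indices contribute to the fourth moment of the trace, so
$$\big\langle\|\xi^{(j)}\|_\lambda^4\big\rangle\le\big\langle\mathrm{tr}\,(\xi^{(j)}M)^4\big\rangle\le CT^2M_{00}^2\sum_{a\in I_j}\sum_bM_{ab}^2\le CT^2\ell^2/\lambda^2 .$$
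Thus $\langle\|\xi^{(j)}\|_\lambda\rangle\le C\sqrt{T\ell/\lambda}$.

**Concentration.** The Hausdorff–Young and Hölder inequalities give $\|\rho^{-1/2}u\|_4\le C\lambda^{-1/4}\|u\|_2$. Hence $\|w\|_\lambda\le C\lambda^{-1/2}\|w\|_2$ for every sequence $w$. It follows that $\|\xi^{(j)}\|_\lambda$ is a Lipschitz function of the equilibrium variables, with constant $C\lambda^{-1/2}$.

The Gibbs density has the form $e^{-\Phi}$ with $\mathrm{Hess}\,\Phi\ge1/2T$. For such a measure, a function with Lipschitz constant $\Lambda$ exceeds its mean by $s$ with probability at most $e^{-s^2/4T\Lambda^2}$ [15]. Take $s=C_B\sqrt{T\ell/\lambda}$. A union bound over the at most $Ce^{B\ell}$ intervals on which $\xi$ is nonzero proves the lemma. ∎
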